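\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\INN}[2]{\langle #1,#2\rangle}

\title[Volume minimizing real forms]{Volume minimizing real forms of Hermitian symmetric spaces of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Oh's Hamiltonian volume minimization conjecture for all quaternionic Grassmannians and for the Cayley projective plane. More strongly, we show that a simply connected real form of an irreducible Hermitian symmetric space of compact type has the least volume among the Lagrangian submanifolds in its $\Z_2$-homology class whenever this class is nonzero, and that it is the only minimizer up to congruence. We also prove that every product of real projective spaces and spheres is Hamiltonian volume minimizing. This includes the product of equators in $(S^2)^s$ for all $s$.
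\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{real form} of a Hermitian symmetric space $M=G/K$ of compact type is the fixed-point set $L$ of an anti-holomorphic involutive isometry. It is a totally geodesic Lagrangian submanifold. It is also a reflective submanifold, so it comes from a commutative compact symmetric triad $(G,\theta_1,\theta_2)$. Baba--Ikawa (\cite{BI}) described these triads by symmetric triads with multiplicities. The intersection of two real forms is governed by the same kind of data (Ikawa--Tanaka--Tasaki \cite{ITT}, Baba--Ikawa--Ohno \cite{BIO}).

One reason for studying such intersections is a variational problem. A closed Lagrangian submanifold $L$ is \emph{Hamiltonian volume minimizing} if
\[
\vol(\phi L)\geq\vol(L)\quad\text{for every Hamiltonian diffeomorphism $\phi$ of $M$}.
\]
In 1990, Oh (\cite{Oh90}, see also \cite{IOS}) conjectured this inequality for those real forms of K\"ahler--Einstein manifolds which are Einstein with positive Ricci curvature. Kleiner and Oh proved it for $\R P^n\subset\CC P^n$, and Iriyeh (\cite{Iriyeh}) showed that the minimizer is unique. The inequality was then obtained for $S^1\times S^1\subset S^2\times S^2$ by Iriyeh--Ono--Sakai (\cite{IOS}), and for the sphere $S^n$ in the complex hyperquadric $Q_n$ by Iriyeh--Sakai--Tasaki (\cite{IST}). It also holds for the real forms that are known to be calibrated: the diagonal in $M\times\overline{M}$, the even-dimensional spheres (\cite{GMZ}), and $\HH P^n\subset G_2(\CC^{2n+2})$ (\cite{Berger}, \cite{Tasaki}). To our knowledge these are all the known cases. In particular, no real form of rank at least two in an irreducible $M$ was known to be minimizing.

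Our first result is a sharp inequality for the real forms
\[
G_p(\HH^{p+q})\subset G_{2p}(\CC^{2p+2q}),\qquad
\OO P^2\subset E_6/Spin(10)\cdot U(1),\qquad
S^{2m}\subset Q_{2m}.
\]
In each case we choose a complex submanifold $X$ of half dimension and prove that
\[
\vol(N)\geq|[N]\cdot[X]|\,\vol(L)
\]
for every closed oriented Lagrangian submanifold $N$. There is a version modulo two, in which equality forces $N$ to be congruent to $L$ (Theorem \ref{thm:main}). Oh's conjecture follows for all quaternionic Grassmannians and for the Cayley projective plane (Corollary \ref{cor:Oh}).

Second, we obtain a global counterpart of a theorem of Takeuchi (\cite{Takeuchi}), which says that a real form is a stable minimal submanifold exactly when it is simply connected. For irreducible $M$, a stable real form has the least volume among the Lagrangian submanifolds in its $\Z_2$-homology class if and only if this class is nonzero (Corollary \ref{cor:classification}).

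Third, we treat products. Every product of the real forms $\R P^n\subset\CC P^n$ and $S^n\subset Q_n$ is Hamiltonian volume minimizing, for any number of factors and any sizes (Theorem \ref{thm:product}). The theorem of \cite{IOS} is the case of two equal circles.

All the proofs start from the Poincar\'e formula of integral geometry, as do those in \cite{Oh90}, \cite{IOS} and \cite{IST}. The difficulty is that in higher rank its integrand is a nonconstant function on the Lagrangian Grassmannian, and we must find the maximum of this function exactly. We build on the following earlier ideas. Goldstein (\cite{Goldstein}) intersected isotropic submanifolds of $\CC P^n$ with complex linear subspaces; there the integrand is constant. L\^e (\cite{Le}) used integral geometry to prove the minimality of sub-Grassmannians over the same field (see also \cite{GMM}). Our induction combines the two: the isotropic condition survives each hyperplane section, and at each step it improves the estimate by just the factor needed for the quaternionic planes to be extremal. For products we use the Schur complement of a unitary matrix, a device known from Hua-type integrals (\cite{Neretin}).

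The paper is arranged in the following way. Section \ref{sec:pre} recalls real forms and the Poincar\'e formula, and introduces the submanifolds $X$. In Section \ref{sec:max} we find the maximum of the integrand. Section \ref{sec:main} contains the main theorem and its corollaries. Products are studied in Section \ref{sec:product}.

\section{Real forms and the Poincar\'e formula}\label{sec:pre}

\subsection{Real forms and compact symmetric triads}\label{sec:realforms}

Let $M=G/K$ be a Hermitian symmetric space of compact type, where $G$ is the identity component of the isometry group or a finite cover of it. Let $L$ be the fixed-point set of an anti-holomorphic involutive isometry $\tau$. We take the origin $o$ in $L$ and put $T=T_oM$. The geodesic symmetry at $o$ and $\tau$ induce commuting involutions $\theta_1,\theta_2$ of $G$, and $L$ is the orbit of $o$ under the Hermann action of the triad $(G,\theta_1,\theta_2)$. Two submanifolds are \emph{congruent} if an element of $G$ maps one onto the other.

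By the classification of Leung (\cite{Leung}) and Takeuchi (\cite{Takeuchi}), the simply connected real forms of irreducible $M$ are
\begin{equation}\label{eqn:list}
\begin{gathered}
S^n\subset Q_n\ (n\geq3),\qquad G_p(\HH^{p+q})\subset G_{2p}(\CC^{2p+2q}),\\
\OO P^2\subset E_6/Spin(10)\cdot U(1),\qquad Sp(m)\subset Sp(2m)/U(2m).
\end{gathered}
\end{equation}
In the notation of \cite{BI}, the second has symmetric triad $(\mbox{III-}BC_p)$ for $p<q$ and $(\mbox{III-}C_p)$ for $p=q$, and the third has $(\mbox{III-}BC_1)$.

\subsection{The Poincar\'e formula (Review)}

Invariant measures on groups, and on the spheres and Grassmannians over which we average, have total mass one. For real subspaces $P,Q\subset T$ of complementary dimensions, $|P\wedge Q|$ denotes the volume spanned by an orthonormal basis of $P$ together with one of $Q$. Let $X$ be the orbit of $o$ under a closed subgroup of $G$. Its \emph{angle function} is
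\[
\sigma_X(P)=\int_K|P\wedge kT_oX|\,dk.
\]
This function is continuous and $K$-invariant. Translating by $G$, we can therefore evaluate it on subspaces of any tangent space of $M$.

\begin{thm}[\cite{Howard}]\label{thm:Poincare}
Let $f:N\to M$ be an immersion of a closed manifold with $\dim N+\dim X=\dim M$. Then $f$ is transverse to $gX$ for almost every $g\in G$, and
\[
\int_G\#f^{-1}(gX)\,dg=\frac{\vol(X)}{\vol(M)}\int_N\sigma_X(df(T_xN))\,dx.
\]
\end{thm}

We use it in the following form.

\begin{lem}\label{lem:criterion}
Let $\dim X=\dim L$. Suppose that $\#(L\cap gX)=b>0$ for almost every $g$, and that $\sigma_X(P)\leq\sigma_X(T_oL)$ for every Lagrangian subspace $P\subset T$. Then every Lagrangian immersion $f:N\to M$ of a closed manifold satisfies
\[
\frac{\vol(N)}{\vol(L)}\geq\frac1b\int_G\#f^{-1}(gX)\,dg.
\]
If equality holds, then $\sigma_X(df(T_xN))=\sigma_X(T_oL)$ for all $x\in N$.
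\end{lem}

\begin{proof}
Since $L$ is homogeneous, Theorem \ref{thm:Poincare} gives $b\vol(M)=\vol(X)\vol(L)\sigma_X(T_oL)$. Substitute this into Theorem \ref{thm:Poincare} for $f$.
\end{proof}

\subsection{Three complex submanifolds}\label{sec:X}

We now list the triples $(M,L,X)$ to be studied. In each of them $X$ is a complex submanifold of half dimension which is the orbit of $o$ under a closed subgroup, and
\begin{equation}\label{eqn:one}
[X]\cdot[\tau X]=1
\end{equation}
for the complex orientations.

\begin{ex}\label{ex:sphere}
Let $M=\{z_0^2=z_1^2+\dots+z_{2m+1}^2\}\subset\CC P^{2m+1}$ with $m\geq2$, and let $\tau$ be the complex conjugation, so that $L=S^{2m}$. Then $K$ acts on $T=\CC^{2m}$ as $U(1)\cdot SO(2m)$, and $T_oL=\R^{2m}$. Let $X\cong\CC P^m$ be spanned by $o=[e_0+e_{2m+1}]$ and the points $[e_{2a-1}+ie_{2a}]$ for $1\leq a\leq m$. The space $T_oX$ is null for the standard bilinear form, and its orthogonal complement is its complex conjugate. Thus $X$ and $\tau X$ meet only at $o$, and do so transversally.
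\end{ex}

\begin{ex}\label{ex:grass}
Let $M=G_{2p}(\CC^{2p+2q})$, and let $\tau$ be induced by a quaternionic structure, so that $L=G_p(\HH^{p+q})$. Then $K$ acts on $T=\CC^{2p}\otimes\CC^{2q}$ as $U(2p)\otimes U(2q)$. The space $T_oL$ is the fixed-point set of $j_0\otimes j$, where $j_0$ and $j$ are antiunitary maps with square $-1$. Put $X=G_{2p}(\CC^{2p+q})$. Its normal space at $o$ is $\CC^{2p}\otimes Y$ with $\dim_\CC Y=q$. The submanifold $\tau X$ is congruent to $X$. Two general subspaces of codimension $q$ in $\CC^{2p+2q}$ meet in a $2p$-plane, which gives \eqref{eqn:one}.
\end{ex}

\begin{ex}\label{ex:cayley}
Let $M=E_6/Spin(10)\cdot U(1)$, realized as the projective variety of rank one elements in the complexified Jordan algebra of Hermitian $3\times3$ octonionic matrices (see \cite{Yokota}). Let $\tau$ be the complex conjugation, so that $L=\OO P^2$, and let $o=[\mathrm{diag}(1,0,0)]$. The entries $(1,2)$ and $(1,3)$ identify $T_oL$ with $\OO^2=\R^{16}$ and $T$ with $\CC^{16}$.

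Let $\gamma_1,\dots,\gamma_9$ be the standard real symmetric matrices on $\OO^2$ with $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$ and $\gamma_9=\mathrm{diag}(1_8,-1_8)$. The group $K$ acts through the unit scalars and the half-spin group $Spin(10)$. The Lie algebra of the latter is spanned by the $\gamma_a\gamma_b$ $(a<b)$ and the $i\gamma_a$.

Let $X\cong Q_8$ consist of the points of $M$ whose third row and column vanish. Then $\tau X=X$, and $T_oX$ is the $(+1)$-eigenspace of $\gamma_9$. Using the second row and column instead, we get a congruent submanifold. It meets $X$ only at $o$, where its tangent space is the $(-1)$-eigenspace. This gives \eqref{eqn:one}.
\end{ex}

\section{The maximum of the angle function}\label{sec:max}

This section is devoted to the following theorem.

\begin{thm}\label{thm:max}
Let $(M,L,X)$ be as in Section \ref{sec:X}. Then $\sigma_X(T_oL)>0$, and
\[
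\sigma_X(P)\leq\sigma_X(T_oL)
\]
for every Lagrangian subspace $P\subset T$. Equality holds if and only if $P=kT_oL$ for some $k\in K$.
\end{thm}

\subsection{Preliminaries}

Let $T$ be any Hermitian vector space. Orthogonality refers to the real part of the Hermitian product, and $\pi_P$ is the orthogonal projection onto a real subspace $P$. The subspace $P$ is \emph{isotropic} if $iP\perp P$. For such $P$ we put
\[
\Pi=\pi_P+\pi_{iP},\qquad C=\pi_P-\pi_{iP}.
\]
Then $\Pi$ is the projection onto the complex span $P\oplus iP$, and $C$ is antilinear. If $P$ is Lagrangian, then $\Pi=1$ and $C$ is an antiunitary involution. For $T=\CC^n$ and $P=u\R^n$ with $u\in U(n)$, we have $Cx=W\bar x$ with $W=uu^t$. We call the symmetric unitary matrix $W$ the \emph{matrix of $P$}. The matrix of $kP$ is $kWk^t$.

Let $E$ be a complex subspace of complex dimension $d$. For a real linear map $A$ of $T$ we write $A_E=\pi_EA|_E$, and we define
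\[
J(P,E)=\bigl({\det}_\R(\pi_P)_E\bigr)^{1/2}.
\]
This is the Jacobian of $\pi_E:P\to E$. It equals $|P\wedge E^\perp|$ when $\dim P=2d$. Hence
\[
\sigma_X(P)=\int_KJ(P,kE)\,dk,\qquad E=(T_oX)^\perp.
\]

\begin{lem}\label{lem:J}
Let $P$ be isotropic.
\begin{enumerate}[(1)]
\item $J(P,E)\leq2^{-d}\det_\CC\Pi_E$.
\item If $P$ is Lagrangian, then $J(P,E)=2^{-d}\det_\CC(1-C_E^2)^{1/2}$. In particular $J(P,E)\leq2^{-d}$, with equality if and only if $C_E=0$.
\item If $\dim P=2d$ and $E=E'\oplus E''$ is an orthogonal sum of complex subspaces, then $J(P,E)=J(P,E')\,J(P\cap(E')^\perp,E'')$.
\end{enumerate}
\end{lem}

\begin{proof}
The positive semidefinite operators $(\pi_P)_E$ and $(\pi_{iP})_E$ are conjugate under multiplication by $i$. Both therefore have determinant $J(P,E)^2$.

(1) Their mean is $\Pi_E/2$. The concavity of $\log\det$ gives
\[
J(P,E)^2\leq{\det}_\R(\Pi_E/2)=(2^{-d}{\det}_\CC\Pi_E)^2.
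\]

(2) Their product is $(1-C_E^2)/4$. Here $C_E$ is a self-adjoint antilinear contraction, so $C_E^2$ is complex linear with $0\leq C_E^2\leq1$. Taking determinants gives the claim.

(3) If $\pi_{E'}:P\to E'$ is not onto, both sides vanish. Otherwise its kernel $P'=P\cap(E')^\perp$ has the same real dimension as $E''$. The map $\pi_E:P\to E'\oplus E''$ is then block triangular with respect to $P'$ and its orthogonal complement in $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max} for Example \ref{ex:sphere}]
Each $kE$ is a null subspace. For $P=\R^{2m}$ this means $C_{kE}=0$, so $\sigma_X(P)=2^{-m}$. This value is maximal by Lemma \ref{lem:J}, (2). Suppose that a Lagrangian subspace with matrix $W$ attains it. Every null vector lies in some $kE$, so the quadratic form $x^tWx$ vanishes on the null cone. Hence $W$ is a scalar, and $P\in U(1)\cdot\R^{2m}$.
\end{proof}

\subsection{Quaternionic Grassmannians}

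A hyperplane section of a Lagrangian subspace is only isotropic. In order to argue by induction, we prove a statement about isotropic subspaces.

Fix $r=2p$. We call $P\subset\CC^r\otimes\CC^m$ \emph{quaternionic} if it is the fixed-point set of $j_0\otimes j$ in $\CC^r\otimes U$, where $U\subset\CC^m$ is a complex subspace and $j_0,j$ are antiunitary maps of $\CC^r,U$ with square $-1$. Such a subspace is isotropic. For any isotropic $P$ of dimension $2rl$ we have $m\geq2l$, and we put
\[
\sigma_l(P)=\int_{G_l(\CC^m)}J(P,\CC^r\otimes Y)\,dY,\qquad
c(l,m)=\prod_{a=0}^{l-1}\frac{(2l-2a)_r}{2^r\,(m-a)_r},
\]
where $(x)_r=x(x+1)\cdots(x+r-1)$.

\begin{pro}\label{pro:grass}
Let $P\subset\CC^r\otimes\CC^m$ be isotropic of dimension $2rl$.
\begin{enumerate}[(1)]
\item $\sigma_l(P)\leq c(l,m)$.
\item Equality holds if $P$ is quaternionic.
\item If $P$ is Lagrangian and equality holds, then $P$ is quaternionic.
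\end{enumerate}
\end{pro}

\begin{proof}
We use induction on $l$. For $l=0$ both sides equal one, so let $l\geq1$. For a unit vector $y\in\CC^m$ put $E_y=\CC^r\otimes y$ and $P_y=P\cap E_y^\perp$. If $J(P,E_y)\neq0$, then $P_y$ is an isotropic subspace of $\CC^r\otimes y^\perp$ of dimension $2r(l-1)$. Writing $Y=\CC y\oplus Y'$ with $Y'\in G_{l-1}(y^\perp)$, we get from Lemma \ref{lem:J}, (3) that
\begin{equation}\label{eqn:recursion}
\sigma_l(P)=\int_{S^{2m-1}}J(P,E_y)\,\sigma_{l-1}(P_y)\,dy,
\end{equation}
where the integrand is zero when $J(P,E_y)=0$.

(1) Define a Hermitian operator $\rho$ on $\CC^m$ by
\[
\INN{\rho y}{y}=\frac1r\sum_{a=1}^r\INN{\Pi(e_a\otimes y)}{e_a\otimes y}.
\]
Since $\Pi$ is a projection of complex rank $2rl$, we have $0\leq\rho\leq1$ and $\tr\rho=2l$. By Lemma \ref{lem:J}, (1) and the inequality of arithmetic and geometric means,
\[
J(P,E_y)\leq2^{-r}{\det}_\CC\Pi_{E_y}\leq2^{-r}\INN{\rho y}{y}^r.
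\]
Since $r\geq2$, the function $\rho\mapsto\int\INN{\rho y}{y}^r\,dy$ is strictly convex on the compact convex set $\{0\leq\rho\leq1,\ \tr\rho=2l\}$. The extreme points of this set are the projections of rank $2l$. At each of them the function has the value
\[
\int_{S^{2m-1}}(|y_1|^2+\dots+|y_{2l}|^2)^r\,dy=\frac{(2l)_r}{(m)_r}.
\]
Therefore
\begin{equation}\label{eqn:step}
\int_{S^{2m-1}}J(P,E_y)\,dy\leq\frac{(2l)_r}{2^r\,(m)_r},
\end{equation}
and equality is possible only if $\rho$ is a projection. Now (1) follows from \eqref{eqn:recursion}, \eqref{eqn:step} and the bound $\sigma_{l-1}(P_y)\leq c(l-1,m-1)$.

(2) Let $P$ be quaternionic. Then $\dim_\CC U=2l$, $\Pi=1\otimes\pi_U$ and $C=j_0\otimes j\pi_U$. Put $u=\pi_Uy$. Since $\INN{ju}{y}=\INN{ju}{u}=0$, we have $C_{E_y}=0$. Thus $(\pi_P)_{E_y}$ is the scalar $|u|^2/2$, and $J(P,E_y)=2^{-r}|u|^{2r}$. So \eqref{eqn:step} is an equality.

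An element of $P$ is orthogonal to $E_y$ exactly when it is orthogonal to $\CC^r\otimes u$. Being fixed by $C$, it is then orthogonal to $\CC^r\otimes ju$ as well. Hence $P_y$ is the quaternionic subspace given by the orthogonal complement of $\CC u+\CC ju$ in $U$. Induction and \eqref{eqn:recursion} give (2).

(3) Let $m=2l$, and suppose that equality holds. Then \eqref{eqn:step} is an equality, so $C_{E_y}=0$ for all $y$ by Lemma \ref{lem:J}, (2). Moreover $\sigma_{l-1}(P_y)=c(l-1,m-1)$ for almost all $y$, and by continuity for all $y$. The subspace $CE_y$ lies in $\CC^r\otimes y^\perp$, and its orthogonal complement there is the complex span of $P_y$.

We claim that for each $y$ there is a unit vector $y'$ such that
\begin{equation}\label{eqn:lines}
CE_y=E_{y'},\qquad\INN{y'}{y}=0.
\end{equation}
For $l=1$ this holds because $y^\perp$ is a line. For $l\geq2$, equality holds in \eqref{eqn:step} for $P_y$. The operator $\rho$ of $P_y$ is therefore a projection of rank $2l-2$ on the $(2l-1)$-dimensional space $y^\perp$. Let $y'$ span its kernel. Then $E_{y'}$ is orthogonal to the complex span of $P_y$, which proves \eqref{eqn:lines}.

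By \eqref{eqn:lines}, the complex subspace $C(e_a\otimes\CC^m)$ consists of decomposable tensors. Such a subspace lies in some $x_a\otimes\CC^m$ or in some $E_{y_0}$. In the second case $CE_y=E_{y_0}$ for all $y$, which contradicts the surjectivity of $C$. Hence $C(e_a\otimes y)=x_a\otimes j_ay$ with unit vectors $x_a$ and antiunitary maps $j_a$ $(1\leq a\leq r)$. Again by \eqref{eqn:lines}, every vector is an eigenvector of $j_1^{-1}j_a$, so this map is a scalar. It follows that $C=j_0\otimes j$ with $j=j_1$ and $j_0$ antiunitary. The identity $\INN{jy}{y}=0$ says that the matrix of $j$ is skew-symmetric, so $j^2=-1$. Finally $C^2=1$ gives $j_0^2=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max} for Example \ref{ex:grass}]
Take $l=q$ and $m=2q$, so that $\sigma_X=\sigma_q$. The quaternionic Lagrangian subspaces form the orbit of $T_oL$ under $U(2p)\otimes U(2q)$. The assertion is therefore Proposition \ref{pro:grass}.
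\end{proof}

\subsection{The Cayley projective plane}

We keep the notation of Example \ref{ex:cayley}. Let $\mathcal S$ be the space of complex symmetric $16\times16$ matrices with the norm $\|W\|^2=\tr(WW^*)/16$. The group $Spin(10)$ acts unitarily on $\mathcal S$ by $k\cdot W=kWk^t$.

Put $\gamma_{10}=i1_{16}$, and $\gamma(u)=\sum_{a=1}^{10}u_a\gamma_a$ for $u\in\CC^{10}$. The matrices $\gamma_1,\dots,\gamma_{10}$ are orthonormal. For $a,b\leq9$, the element $i\gamma_a$ of the Lie algebra sends $\gamma_b$ to $2\delta_{ab}\gamma_{10}$ and $\gamma_{10}$ to $-2\gamma_a$. These elements generate the Lie algebra. Hence $k\cdot\gamma(u)=\gamma(ku)$, where $k$ acts on $\CC^{10}$ through $SO(10)$. We thus recover the standard decomposition of the symmetric square of the half-spin representation into irreducible summands,
\[
\mathcal S=\gamma(\CC^{10})\oplus\mathcal S',\qquad\dim_\CC\mathcal S'=126.
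\]

\begin{pro}\label{pro:cayley}
Let $P\subset\CC^{16}$ be Lagrangian, with matrix $W=\gamma(u)+W'$, where $W'\in\mathcal S'$. Then
\[
\sigma_X(P)\leq2^{-9}\Bigl(1-\frac19\|W'\|^2\Bigr).
\]
For $P=\R^{16}$ we have $\sigma_X(P)=2^{-9}$.
\end{pro}

\begin{proof}
Divide matrices into $8\times8$ blocks according to the eigenspaces of $\gamma_9$. Let $D$ be the orthogonal projection of $\mathcal S$ onto the $72$-dimensional space of block diagonal matrices. It fixes $\gamma_9,\gamma_{10}$ and kills $\gamma_1,\dots,\gamma_8$. So it preserves both summands of $\mathcal S$, and it has rank $70$ on $\mathcal S'$.

Let $E$ be the $(-1)$-eigenspace of $\gamma_9$, and let $w$ be the corresponding diagonal block of $W$. Then $C_E^2=ww^*$. The two diagonal blocks of a unitary matrix have the same Hilbert--Schmidt norm, so $\tr(ww^*)/8=\|DW\|^2$. Lemma \ref{lem:J}, (2) and the inequality of arithmetic and geometric means give
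\begin{equation}\label{eqn:amgm}
2^8J(P,E)=\det(1-ww^*)^{1/2}\leq(1-\|DW\|^2)^4.
\end{equation}
We apply this to $kP$ for $k\in Spin(10)$. The scalars in $K$ preserve $E$ and can be ignored.

Write $u=\alpha e+i\beta f$ with unit vectors $e,f\in\R^{10}$, and $W'=\delta W''$ with a unit vector $W''\in\mathcal S'$. Here $\alpha,\beta,\delta\geq0$ and $\alpha^2+\beta^2+\delta^2=1$. Put $a(x)=x_9^2+x_{10}^2$ for $x\in S^9$, and $b(k)=\|D(k\cdot W'')\|^2$. Both functions take values in $[0,1]$, and
\[
1-\|D(k\cdot W)\|^2=\alpha^2(1-a(ke))+\beta^2(1-a(kf))+\delta^2(1-b(k)).
\]
The function $t^4$ is convex and is at most $t$ on $[0,1]$. Hence
\begin{equation}\label{eqn:convex}
2^8J(kP,E)\leq\alpha^2(1-a(ke))^4+\beta^2(1-a(kf))^4+\delta^2(1-b(k)).
\end{equation}
The distribution of $a$ on $S^9$ has density $4(1-t)^3$, so the mean of $(1-a)^4$ is $1/2$. By Schur's lemma, the mean of $b$ is $70/126=5/9$. Integrating \eqref{eqn:convex}, we obtain
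\[
2^8\sigma_X(P)\leq\frac{1-\delta^2}{2}+\frac{4\delta^2}{9}=\frac12\Bigl(1-\frac{\delta^2}{9}\Bigr).
\]

For $P=\R^{16}$ we have $k\cdot W=-i\gamma(ke_{10})$. Its diagonal blocks are scalars, so \eqref{eqn:amgm} is an equality. Thus $2^8J(kP,E)=(1-a(ke_{10}))^4$, which has mean $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max} for Example \ref{ex:cayley}]
By Proposition \ref{pro:cayley}, only the case of equality remains. In that case $W=\gamma(u)$. After multiplying by a unit scalar, we may assume that the real and imaginary parts of $u$ are orthogonal. After applying $Spin(10)$, we may assume that $u=\alpha e_9+i\beta e_{10}$. Then $W=\alpha\gamma_9-\beta1_{16}$, which is unitary only if $\alpha\beta=0$. So $u$ is a scalar multiple of a real unit vector, and $W$ lies in the $K$-orbit of $1_{16}$.
\end{proof}

\section{The volume minimizing property of simply connected real forms}\label{sec:main}

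\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $(M,L,X)$ be as in Section \ref{sec:X}, and let $f:N\to M$ be a Lagrangian immersion of a closed manifold.
\begin{enumerate}[(1)]
\item If $N$ is oriented, then $\vol(N)\geq|f_*[N]\cdot[X]|\,\vol(L)$.
\item Suppose that the intersection number of $f$ and $X$ modulo two is nonzero. Then $\vol(N)\geq\vol(L)$. Equality holds if and only if $f$ is an embedding whose image is congruent to $L$.
\item The assumption of $(2)$ holds whenever $f_*[N]=[L]$ in $H_*(M;\Z_2)$.
\end{enumerate}
\end{thm}

Besides Theorem \ref{thm:max}, the proof uses two lemmas.

\begin{lem}\label{lem:onepoint}
If $gX$ is transverse to $L$, then $\#(L\cap gX)=1$.
\end{lem}

\begin{proof}
Let $x\in L\cap gX$. The complex subspace $T_x(gX)\cap T_x(\tau gX)$ is invariant under $d\tau$. It is therefore the complex span of its intersection with $T_xL$, which is zero. So $x$ is a transverse intersection point of the complex submanifolds $gX$ and $\tau gX$.

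Such points persist when $gX$ is moved by an element of $G$ near the identity. We can choose this element so that the intersection becomes transverse everywhere, and then every point counts positively. Since $\tau gX$ is congruent to $\tau X$, \eqref{eqn:one} gives $\#(L\cap gX)\leq1$.

Since $\sigma_X(T_oL)>0$, Theorem \ref{thm:Poincare} shows that the value $1$ occurs for some transverse $gX$. The parity is the same for all transverse $gX$, because $G$ is connected.
\end{proof}

\begin{lem}\label{lem:geodesic}
Suppose that every tangent space of an immersion $f:N\to M$ is a $G$-translate of $T_oL$. Then $f$ is totally geodesic.
\end{lem}

\begin{proof}
We may work at a point which is mapped to $o$ with tangent space $V=T_oL$. Let $B$ be the second fundamental form and $(\cdot,\cdot)$ the Riemannian metric. Since $f$ is Lagrangian, the form $h(x,y,z)=(B(x,y),iz)$ on $V$ is symmetric in all three variables.

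Parallel translation along any curve in $M$ is induced by an element of $G$. Take a curve in $N$ with initial velocity $x$, and translate the tangent spaces of $N$ back to $o$ along it. We get a curve in the orbit $K\cdot V$ whose derivative is $B(x,\cdot)$. Hence
\[
h(x,y,z)=(S_xy,z)\quad\text{for some }S_x\in\mathfrak s,
\]
where $\mathfrak s$ is the space of imaginary parts, relative to $V$, of the elements of the Lie algebra of $K$. In the three examples it is as follows.
\begin{itemize}
\item For the sphere, $\mathfrak s=\R1$.
\item For $\OO P^2$, the space $\mathfrak s$ is spanned by $1,\gamma_1,\dots,\gamma_9$.
\item For $G_p(\HH^{p+q})$, we identify $V$ with the quaternionic $q\times p$ matrices. Then $\mathfrak s$ consists of the maps $y\mapsto ay+yb$ with quaternionic Hermitian $a,b$.
\end{itemize}

Call a subspace $U\subset V$ \emph{scalar} if $\dim U\geq2$ and $\pi_US|_U$ is a scalar for every $S\in\mathfrak s$. If $y,z$ are orthonormal vectors in a scalar subspace, then
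\begin{equation}\label{eqn:cubic}
h(y,y,y)=h(y,z,z)=h(z,y,z)=0.
\end{equation}
For the sphere, $V$ is itself scalar. For $\OO P^2$, the $(+1)$-eigenspace of $\gamma_9$ is scalar. So are its translates under $Spin(9)$, and these cover $V$ because $Spin(9)$ is transitive on $S^{15}$. In both cases \eqref{eqn:cubic} gives $h=0$.

For $G_p(\HH^{p+q})$, the subspace $\{usv^*\mid s\in\HH\}$ is scalar for all unit vectors $u\in\HH^q$ and $v\in\HH^p$; the scalar is $u^*au+v^*bv$. So $h(y,y,y)=0$ for every matrix $y$ of rank one. By polarization, $h$ vanishes on the matrices supported in a given row, and on those supported in a given column.

Now let each of $x,y,z$ have just one nonzero entry, and suppose that the three positions lie neither in one row nor in one column. Then two of them, say those of $y$ and $z$, share neither a row nor a column. It follows that $(Sy,z)=0$ for all $S\in\mathfrak s$, so $h(x,y,z)=0$. This proves $h=0$.
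\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:max} and Lemma \ref{lem:onepoint}, we can apply Lemma \ref{lem:criterion} with $b=1$:
\[
\vol(N)\geq\vol(L)\int_G\#f^{-1}(gX)\,dg.
\]
For almost every $g$, the integrand is at least $|f_*[N]\cdot[X]|$ in case (1), and at least one in case (2). This proves both inequalities.

Suppose that equality holds in (2). By Lemma \ref{lem:criterion} and Theorem \ref{thm:max}, all tangent spaces of $f$ are translates of $T_oL$. By Lemma \ref{lem:geodesic}, $f$ is totally geodesic. Each component of $N$ is therefore a Riemannian covering of a submanifold congruent to $L$. Since $\vol(N)=\vol(L)$, there is one component and one sheet. The converse is clear.

Finally, (3) follows from Lemma \ref{lem:onepoint}.
\end{proof}

\subsection{Applications}

A Hamiltonian diffeomorphism preserves homology classes and maps Lagrangian submanifolds to Lagrangian submanifolds. Theorem \ref{thm:main} thus yields the following corollary.

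\begin{cor}\label{cor:Oh}
The real forms $G_p(\HH^{p+q})\subset G_{2p}(\CC^{2p+2q})$ for all $p,q\geq1$, and $\OO P^2\subset E_6/Spin(10)\cdot U(1)$, are Hamiltonian volume minimizing. If $L$ is one of them and $\vol(\phi L)=\vol(L)$ for a Hamiltonian diffeomorphism $\phi$, then $\phi L$ is congruent to $L$.
\end{cor}

\begin{cor}\label{cor:classification}
For a simply connected real form $L$ of an irreducible Hermitian symmetric space $M$ of compact type, the following are equivalent.
\begin{enumerate}[(1)]
\item $L$ has the least volume among the closed Lagrangian submanifolds in its $\Z_2$-homology class.
\item $[L]\neq0$ in $H_*(M;\Z_2)$.
\item The Euler characteristic of $L$ is nonzero.
\end{enumerate}
When these hold, every minimizer is congruent to $L$.
\end{cor}

\begin{proof}
We go through the list \eqref{eqn:list}. The even spheres, the quaternionic Grassmannians and $\OO P^2$ satisfy (3). They satisfy (2) by Lemma \ref{lem:onepoint}. Theorem \ref{thm:main} gives (1) and the uniqueness.

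The odd spheres and $Sp(m)$ have Euler characteristic zero. The former are null-homologous, since $M$ has no homology in odd degrees. The subgroup $Sp(m)\times\{1\}$ of $Sp(2m)$ acts simply transitively on the latter, so the tautological bundle is trivial on it. The Chern classes of this bundle generate the cohomology of $Sp(2m)/U(2m)$, so $[L]=0$ here too. In both cases a small Lagrangian torus in a Darboux chart is homologous to $L$ and has smaller volume.
\end{proof}

\section{Products of real forms}\label{sec:product}

In this section we take $X=L$ in Lemma \ref{lem:criterion}. This allows $L$ to be null-homologous.

\begin{thm}\label{thm:product}
For $1\leq a\leq s$, let $(M_a,L_a)$ be $(\CC P^{n_a},\R P^{n_a})$ or $(Q_{n_a},S^{n_a})$, with any positive multiple of the standard metric. Then $L_1\times\dots\times L_s$ is Hamiltonian volume minimizing in $M_1\times\dots\times M_s$.
\end{thm}

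\subsection{The angle function of a product}

For a real form $L$, identify $T$ with $\CC^n$ so that $T_oL=\R^n$. For $u,k\in U(n)$ we have $|u\R^n\wedge k\R^n|=|\det\operatorname{Im}(u^*k)|$ and $2i\,u\operatorname{Im}(u^*k)\,k^t=kk^t-uu^t$. Hence a Lagrangian subspace $P$ with matrix $W$ satisfies $\sigma_L(P)=F_L(W)$, where
\[
F_L(W)=2^{-n}\int_K|\det(kk^t-W)|\,dk.
\]
This formula defines $F_L$ on all complex symmetric matrices.

\begin{dfn}
The real form $L$ is \emph{extremal} if $F_L(W)\leq F_L(1)$ for all symmetric unitary $W$.
\end{dfn}

\begin{ex}\label{ex:extremal}
For $\R P^n$, the group $K$ acts as $U(n)$, so $F_L$ is constant on the symmetric unitary matrices. For $S^n$, the matrix $kk^t$ is a scalar $z$ which is uniformly distributed on $U(1)$. If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $W$, then H\"older's inequality gives
\[
\int_{U(1)}\prod_{a=1}^n|z-\lambda_a|\,dz\leq\int_{U(1)}|z-1|^n\,dz.
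\]
Thus both real forms are extremal. These two facts are known (\cite{Oh90}, \cite{Le}).
\end{ex}

\begin{lem}\label{lem:contraction}
If $L$ is extremal, then $F_L(A)\leq F_L(1)$ for every symmetric matrix $A$ of operator norm at most one.
\end{lem}

\begin{proof}
By Takagi's factorization, $A=u\,\mathrm{diag}(t_1,\dots,t_n)\,u^t$ with $u\in U(n)$ and $0\leq t_a\leq1$. The determinant of $kk^t-A$ is affine in each $t_a$, so $F_L(A)$ is convex in each $t_a$. Its maximum over $[-1,1]^n$ is therefore attained at a vertex, and there $A$ is unitary.
\end{proof}

\begin{pro}\label{pro:product}
If $L'\subset M'$ and $L''\subset M''$ are extremal, then so is $L=L'\times L''$.
\end{pro}

\begin{proof}
Let $n',n''$ be the dimensions of $L',L''$, and let $K',K''$ be the isotropy groups. For $k=(k',k'')$ and a symmetric unitary matrix $W$, write
\[
kk^t=\begin{pmatrix}Z'&0\\0&Z''\end{pmatrix},\qquad
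W=\begin{pmatrix}A&B\\B^t&D\end{pmatrix}.
\]
Suppose first that $Ax=Z'x$ for some $x\neq0$. Since $W$ and $Z'$ are unitary, we have $B^tx=0$. So $\det(kk^t-W)=0$.

Otherwise $Z'-A$ is invertible, and
\[
\det(kk^t-W)=\det(Z'-A)\det(Z''-W''),\qquad W''=D+B^t(Z'-A)^{-1}B.
\]
The matrix $W''$ is symmetric and does not depend on $k''$. It is also unitary. Indeed, given $y$, put $x=(Z'-A)^{-1}By$. Then $W(x,y)=(Z'x,W''y)$, and comparing norms gives $|W''y|=|y|$.

We integrate first over $K''$ and then over $K'$. Since $A$ has operator norm at most one, Lemma \ref{lem:contraction} gives
\begin{align*}
F_L(W)&\leq F_{L''}(1)\cdot2^{-n'}\int_{K'}|\det(Z'-A)|\,dk'\\
&=F_{L''}(1)F_{L'}(A)\leq F_{L''}(1)F_{L'}(1)=F_L(1).\qedhere
\end{align*}
\end{proof}

\subsection{The volume minimizing property of products}

We need the Arnold--Givental inequality: if $L$ is the fixed-point set of an anti-symplectic involution of a closed symplectic manifold, and $\psi$ is a Hamiltonian diffeomorphism with $\psi L$ transverse to $L$, then
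\begin{equation}\label{eqn:AG}
\#(L\cap\psi L)\geq\dim H_*(L;\Z_2).
\end{equation}
Oh (\cite{Oh95}) proved this for real forms of minimal Maslov number at least two in K\"ahler--Einstein Hermitian symmetric spaces of compact type. His result suffices for Theorem \ref{thm:product} when all the factors are equal. For arbitrary factors and sizes we use the general statement, which is Theorem A of the preprint \cite{BSWX} by Bai--Shelukhin--Wang--Xu.

\begin{proof}[Proof of Theorem \ref{thm:product}]
The real form $L=L_1\times\dots\times L_s$ is extremal by Example \ref{ex:extremal} and Proposition \ref{pro:product}.

For almost every $g$, the set $\R P^n\cap g\R P^n$ consists of the $n+1$ eigenlines of the symmetric unitary matrix $gg^t$. Regard $Q_n$ as the space of oriented planes in $\R^{n+2}$, so that $S^n$ is the set of those containing a fixed vector $e$. Then $S^n\cap gS^n$ consists, for almost every $g$, of the two orientations of the plane spanned by $e$ and $ge$. Hence $\#(L\cap gL)=b$ for almost every $g\in G$, where $b=\dim H_*(L;\Z_2)$.

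Let $\phi$ be a Hamiltonian diffeomorphism. Each $g\in G$ is Hamiltonian, because $G$ is connected and $M$ is simply connected. Applying \eqref{eqn:AG} to $\psi=g^{-1}\phi$, we get $\#(\phi L\cap gL)\geq b$ for almost every $g$. Lemma \ref{lem:criterion} with $X=L$ now gives $\vol(\phi L)\geq\vol(L)$.
\end{proof}

\begin{ex}
For $n\geq2$, the real forms $(\R P^n)^s$ and $(S^n)^s$ are Einstein with positive Ricci curvature, so they are further cases of Oh's conjecture. For $n=1$ we find that every Hamiltonian image of the product of equators in a product of $s$ unit two-spheres has volume at least $(2\pi)^s$.
\end{ex}

\subsubsection*{Future directions}
Our results leave the following questions open.
(1) Is $Sp(m)\subset Sp(2m)/U(2m)$ Hamiltonian volume minimizing for $m\geq2$? By Corollary \ref{cor:Oh} and \cite{IST}, these are the only undecided simply connected real forms of irreducible spaces. They are null-homologous, so the method of Section \ref{sec:main} does not apply.
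(2) Are the real Grassmannians of rank at least two extremal? Together with \eqref{eqn:AG}, this would show that they are Hamiltonian volume minimizing.
(3) Does Corollary \ref{cor:classification} hold for reducible $M$?
(4) Does Theorem \ref{thm:main} have an analogue for arbitrary integral cycles homologous to $G_p(\HH^{p+q})$ or $\OO P^2$?

\end{document}
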